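\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title{Radiatively Induced Chern-Simons Term in Quantum Electrodynamics to All Orders in the Coupling and Exactly in the Axial Vector}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Chern-Simons term induced by a constant axial vector $b_\mu$ is determined to all orders in the charge, with massless dynamical photons and without expanding in $b_\mu$. The result covers spacelike $b_\mu$ larger than the fermion mass, where the gap closes and the known non-renormalization theorems do not apply. For a class of local gauge covariant regularizations it is proved that the self-energies are infrared finite in every order and that the induced coefficient is $-e^2P_\mu/4\pi^2$, where $\pm P_\mu$ are the zeros of the exact inverse fermion propagator. The two-loop coefficient is obtained in closed form and does not vanish. At three loops a term $\alpha^3\ln\alpha$ appears.
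\end{abstract}

\section{Introduction}

The polarization of light from distant sources provides one of the sharpest tests of Lorentz and CPT symmetry. It constrains the constant vector $k_\mu$ in the Chern-Simons (CS) term \cite{cfj}
\begin{equation}
{\cal L}_{\rm CS}=\frac12\epsilon^{\mu\nu\lambda\rho}k_\mu F_{\nu\lambda}A_\rho . \label{cs}
\end{equation}
The Lorentz violating extension of quantum electrodynamics (QED) \cite{ck} also contains a CPT-odd term for the fermion,
\begin{equation}
{\cal L}_{\rm fermion}=\overline\psi\left[\gamma^\mu(i\partial_\mu-eA_\mu-b_\mu\gamma_5)-m\right]\psi . \label{ferm}
\end{equation}
To turn a limit on $k_\mu$ into a statement about $b_\mu$, one has to know how much of (\ref{cs}) is generated by (\ref{ferm}).

Chen \cite{chen} compared the conflicting one-loop answers, traced their differences to the regularization, and concluded that the induced coefficient is ambiguous. The role of local gauge invariance is now well understood for small $b_\mu$. The non-renormalization theorems, however, rely on the fermion gap. For spacelike $b_\mu$ with $|b|>m$ the gap closes at two points of momentum space, called Weyl nodes. This is just the regime in which a local gauge invariant regularization induces a CS term. Beyond one loop one then has massless fermions coupled to a massless photon, whose infrared behaviour is itself changed by the induced term.

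In this paper we solve this problem to all orders of perturbation theory. Section 2 lists the earlier results and the new ones. Section 3 proves the all-order formula, and section 4 evaluates the two-loop term and the three-loop logarithm. Section 5 discusses the consequences and the limits of the result.

\section{Earlier and New Results on the Induced Chern-Simons Term}

We write $k_{0\mu}$ for the CS coefficient in the Lagrangian and $k_\mu$ for the one in the exact inverse photon propagator. For spacelike $b_\mu$ we use the frame in which it is purely spatial, and $b$, $k$, $P$ denote components along it. The first three results below are known.

\begin{itemize}
\item
\begin{equation}
k_\mu-k_{0\mu}=Cb_\mu .
\end{equation}
At one loop the constant depends on the prescription. The values $3e^2/16\pi^2$ \cite{jk} and $e^2/8\pi^2$ \cite{chan} have been found, as well as an arbitrary $C$ \cite{chen2}. The freedom is tied to that of the chiral anomaly \cite{pv2}, and prescription dependence is still discussed for nonlocal actions \cite{npps}.

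\item
\begin{equation}
k_\mu-k_{0\mu}=0 .
\end{equation}
Coleman and Glashow \cite{cg} obtained this from local gauge invariance. Algebraic renormalization gives it to all orders when $b_\mu$ is a perturbation \cite{bo}. Brito et al.\ \cite{bfps} excluded corrections beyond one loop by the method of Coleman and Hill \cite{ch}, also with the $b$-exact propagator. Their proof assumes that fermion loops are analytic at zero momentum, and they leave massless fields open. For $b>m$ this assumption fails even when $m\neq0$. In three dimensions massless matter is known to invalidate the Coleman-Hill theorem \cite{ssw}.

\item
\begin{equation}
k-k_0=-\frac{e^2}{4\pi^2}P_0,\qquad P_0=\sqrt{b^2-m^2},\qquad b>m . \label{one}
\end{equation}
Apart from a term $Cb$, this is the one-loop result of P\'erez-Victoria \cite{pv1}, whose sign convention we follow. It has a topological origin and is the Hall conductivity of a free Weyl semimetal \cite{weyl}. Anomaly arguments suggest that interactions should only move the nodes \cite{gwb}. Zhang and Zubkov \cite{zz} expressed the Hall conductivity through the dressed propagator to first order in Coulomb and other interactions. Giuliani, Mastropietro and Porta \cite{gmp} proved that the chiral anomaly of a lattice Weyl semimetal is not renormalized by short-range interactions.

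\item
\begin{equation}
k-k_0=-\frac{e^2}{4\pi^2}P\qquad\mbox{to all orders in }e . \label{all}
\end{equation}
This is our main result. The photon is dynamical and massless, and $\pm P$ are the exact nodes, with $P=0$ in the gapped phase. The proof includes the infrared finiteness of every order.

\item
\begin{equation}
k=-\frac{\alpha}{\pi}\left[P_0+\frac{\alpha}{2\pi}\frac{m^2}{P_0}\,h(\beta)
-\frac{2\alpha^2}{\pi^2}\,b\,\frac{1+2v}{(1+v)^2}\ln\frac1\alpha+O(\alpha^2)\right]. \label{expl}
\end{equation}
This is our second result. It holds for $k_0=0$ and $b>m$, with $\alpha=e^2/4\pi$, $\cosh\beta=b/m$, $v=P_0/b$ and
\begin{equation}
h(\beta)=3\beta+\frac34+e^{-2\beta}+\frac14e^{-4\beta}. \label{h}
\end{equation}
Here $m$ is the pole mass at $b=0$, and $b$ is normalized so that $P=b$ at $m=0$ through order $\alpha$. For $m=0$ the coefficient of the logarithm is that of the photon rescattering correction to the anomaly \cite{aj}.
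\end{itemize}

\section{Determination of the Coefficient to All Orders}

\subsection{Regularization and statement}

We work on a Euclidean lattice of unit spacing, with $b$ along the axis 4. The indices $i,j,l=1,2,3$ label the transverse axes, one of which is time. The $\gamma_\mu$ are Hermitian. The matrix $\tau=-i\gamma_1\gamma_2\gamma_3$ obeys $\tau^2=1$, commutes with $\gamma_i$ and anticommutes with $\gamma_4$. The Wilson form of (\ref{ferm}) is
\begin{equation}
D(p)=i\gamma\cdot s+W+b\tau,\qquad s_\mu=\sin p_\mu,\qquad W=m+\sum_\mu(1-\cos p_\mu). \label{wil}
\end{equation}
It satisfies
\begin{equation}
D\,(W-i\gamma\cdot s-b\tau)=W^2+s^2-b^2-2ib\tau\,\gamma_\perp\cdot s_\perp . \label{prod}
\end{equation}
The right side is a normal matrix with eigenvalues $W^2+s^2-b^2\pm2ib|s_\perp|$. For $0\le m<b<1$ they vanish only at $p=\pm Pe_4$, where $4(1+m)\sin^2(P/2)=b^2-m^2$, and they vanish there linearly. Hence
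\begin{equation}
\|D(p)^{-1}\|\le \frac{C}{\rho(p)},\qquad \rho(p)^2=\sum_i4\sin^2\frac{p_i}2+(\cos p_4-\cos P)^2 . \label{rho}
\end{equation}
The function $\rho$ is comparable to the distance from the nodes.

More generally, we call an operator $D[A]$ \emph{admissible} under three conditions.
\begin{enumerate}
\item It is a translation invariant sum of finitely many types of hopping terms, each carrying the phase $\exp(ie\int A)$ along a lattice path.
\item It has the discrete symmetries of (\ref{wil}). These are charge conjugation, the rotations of the transverse cube, the reflection of axis 4 (with $\psi\to\tau\psi$), and time reflection combined with Hermitian conjugation.
\item Either it is gapped, meaning that $D(p)$ is invertible everywhere, and we put $\rho\equiv1$. Or $D(p)$ is singular exactly at $\pm Pe_4$ with $0<P<\pi/2$, the bound (\ref{rho}) holds, and $D(Pe_4)$ has a nonzero $\gamma_4$ component.
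\end{enumerate}
With $S=D^{-1}$, each slice of fixed $p_4$ that avoids the nodes has an integer winding number
\begin{equation}
N(p_4)=\frac1{24\pi^2}\int d^3p\;\epsilon_{ijl}\,\tr\,[\partial_iD\,S\,\partial_jD\,S\,\partial_lD\,S]. \label{wind}
\end{equation}

The photon is noncompact, and we use the Feynman gauge. Its action is $\frac12\int A(-q)\,[\hat q^2+2k_0K(q)]\,A(q)$, where
\begin{equation}
\hat q_\mu=2\sin\frac{q_\mu}2,\qquad K_{il}(q)=\epsilon_{ijl}\,\hat q_j\cos\frac{q_1}2\cos\frac{q_2}2\cos\frac{q_3}2 ,
\end{equation}
and the other components of $K$ vanish. The kernel $K$ is transverse and is a lattice version of (\ref{cs}).

We expand about the exact infrared parameters, as one does with a pole mass. The free propagators are $S$ and
\begin{equation}
G(q)=[\hat q^2+2kK(q)]^{-1}.
\end{equation}
The difference $2(k_0-k)K$ is treated as a counterterm of order $e^2$. The bare fermion operator is $(1+\zeta)D[A]+\delta m+\delta b\,\tau$, with counterterms $\zeta,\delta m,\delta b$ that keep the nodes in place, as in \cite{gmp}. Since $K$ is real and antisymmetric,
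\begin{equation}
\|G(q)\|\le1/\hat q^2\qquad\mbox{for every real }k. \label{G}
\end{equation}

To define the graphs we use $S^\Lambda=\chi(\rho/\Lambda)S$ and $G^\Lambda=\chi(|\hat q|/\Lambda)G$. Here $\chi$ is smooth, equal to 0 on $[0,1]$ and equal to 1 on $[2,\infty)$. Both propagators vanish at $\Lambda=4$. Let $\Sigma$ and $\widetilde\Pi$ be the fermion and photon self-energies, counterterms included. The exact inverse propagators are then $D+\Sigma$ and $G^{-1}+\widetilde\Pi$.

\begin{theorem}
Let $D[A]$ be admissible, let $k$ be real, and put
\begin{equation}
k_0=k+\frac{e^2}{8\pi^2}\int_{-\pi}^{\pi}N(p_4)\,dp_4 . \label{k0}
\end{equation}
There are real formal power series $\zeta,\delta m,\delta b=O(e^2)$ such that, in each order $e^{2n}$, both self-energies have limits as $\Lambda\to0$, and these limits obey
\begin{equation}
|\Sigma^{(n)}(p)|\le C\rho\,\ln^r\frac{12}{\rho},\qquad
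|\widetilde\Pi^{(n)}(q)|\le C\hat q^2\ln^r\frac{12}{|\hat q|}. \label{thm}
\end{equation}
The constants $C,r$, and the bounds on the counterterms, depend on $n$ and $D$ but not on $k$.
\end{theorem}

The first bound says that the exact nodes are those of $D$. The second says that the photon acquires no mass and that its exact CS coefficient is $k$.

To obtain (\ref{all}), evaluate $N$ for (\ref{wil}). At fixed $p_4$, rotate the pair $(m+1-\cos p_4,\,s_4)$ into $(m',0)$, keeping its length $m'$ fixed. By (\ref{prod}) no zero is crossed. The operator then splits into two three-dimensional Wilson operators with $\tau=\pm1$. They have masses $m'\pm b$ and opposite orientations. For $\gamma_i=\sigma_i$ the winding number is 0 for positive mass and $-1$ for mass in $(-2,0)$ \cite{gjk}. So $N=1$ when $m'<b$, that is for $|p_4|<P$, and $N=0$ otherwise. This gives (\ref{all}). For $0\le b<m$ it gives $k=k_0$.

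The jump of $N$ at a node is the chirality of that node. Any other admissible regularization of the same Dirac operator therefore changes $N$ at most by a constant integer. With lattice spacing $a$, this shifts $k$ by a multiple of $e^2/4\pi a$. If the induced term is to stay finite as $a\to0$, the multiple must be zero.

\subsection{Probes, marks and line derivatives}

The proof combines flow equations \cite{flow} with the idea of \cite{ch,cg} that the two external photons should be given independent momenta. Two obstacles have to be overcome. The fermion loops are not analytic. Moreover, for $|q|\ll|k|$ the propagator $G$ varies rapidly near the axis 4, so that its derivatives violate the usual power counting. We shall arrange never to differentiate $G$ with respect to momentum.

All graphs are amputated and one-particle irreducible (1PI). A single propagator is called an \emph{edge}. A maximal chain of fermion edges, open or closed, is called a \emph{line}. The order of a graph is its number of loops plus the orders in $e^2$ of its counterterms. We enlarge the set of graphs as follows.

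\begin{itemize}
\item A line may carry a parameter $t\in[0,1]$. Its vertices are then generated by
\begin{equation}
(1+\zeta(t))\,D[A'+tA]+\delta m(t)+\delta b(t)\,\tau ,
\end{equation}
where $A'$ is an external field. A leg of $A'$ is a \emph{probe}. Lines with no stated parameter have $t=1$. The counterterms will be polynomials in $t$ in each order.

\item To put a \emph{mark} on a line is to differentiate one of its vertices with respect to $t$, inject a momentum $Q$ there, and sum over the choice of vertex. The injection multiplies each hopping term by $e^{iQ\cdot x}$, where $x$ is the midpoint of its two ends. At $Q=0$ a mark is simply $\partial_t$. We require $|Q|\le q_0$, with $q_0=P/2$ (or $q_0=1$ in the gapped case). A line has at most one mark, and a marked closed line must carry a probe.

\item A \emph{family} $\Gamma$ is the sum of all graphs with a given order and given legs, in which we prescribe which fermion legs, probes and marks share a line, and the parameters of those lines. Other photon legs are attached anywhere. The dimension $d$ of a family is the number of photon legs, probes included, plus $3/2$ times the number of fermion legs.

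\item A \emph{line derivative} $\partial$ is a derivative with respect to a momentum that enters at a fermion leg, probe or mark, and leaves at another such point of the same line. This momentum is routed along the line, so it passes through no photon edge.
\end{itemize}

The cutoffs and marks respect charge conjugation. Hence a family with no fermion legs and an odd number of photon legs vanishes. It follows that every nonzero family with at least three legs has $d\ge4$.

We write $f\lesssim g$ for $|f|\le Cg\ln^r(12/\Lambda)$, with constants independent of $\Lambda\in(0,4]$, the momenta, the parameters $t$, and $k$.

\begin{lemma}
The counterterms can be chosen so that the following bounds hold in every order, for any number $w$ of line derivatives.
\begin{enumerate}
\item[(a)] $\partial_\Lambda\partial^w\Gamma\lesssim\Lambda^{3-d-w}$ for every family.
\item[(b)] $\partial^w\Gamma\lesssim\Lambda^{4-d-w}$ if $d+w\ge4$.
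\item[(c)] $\Sigma(p',p)\lesssim\Lambda+\rho(p)+\rho(p')$ for the families, marked or not, whose only legs are two fermions.
\item[(d)] $\widetilde\Pi(q)\lesssim(\Lambda+|\hat q|)^2$.
\end{enumerate}
\end{lemma}

Theorem 1 follows at once. By (a), $\partial_\Lambda\Sigma\lesssim1$ and $\partial_\Lambda\widetilde\Pi\lesssim\Lambda$, so both have limits as $\Lambda\to0$. Use (c) at $\Lambda=\rho(p)$ and (d) at $\Lambda=|\hat q|$, and integrate (a) from there down to zero. This gives (\ref{thm}).

\subsection{Proof of the lemma}

We use induction on the order $n$. In order zero the families are vertices with $d\ge4$. They are independent of $\Lambda$ and have bounded derivatives, so the lemma holds. Assume it in all orders below $n$.

\medskip\noindent\emph{Step 1: the bound (a).}
The derivative $\partial_\Lambda$ acts on one edge. Deleting that edge from a 1PI graph leaves a chain of 1PI pieces joined by single edges. The graph is thus a ring of pieces, with one overall loop integration. In the sum over graphs each piece is summed over a complete family. The rules on marks are inherited by the pieces, and the orders of the pieces add up to $n-1$.

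From (\ref{rho}) and (\ref{G}),
\begin{equation}
\partial^wS^\Lambda(p)\lesssim\frac{\Lambda^{-w}}{\Lambda+\rho(p)},\qquad G^\Lambda(q)\lesssim\frac1{(\Lambda+|\hat q|)^2}.
\end{equation}
The derivative $\partial_\Lambda$ costs a further $\Lambda^{-1}$ and confines the ring momentum to a volume $O(\Lambda^4)$.

Call a maximal sequence of ring edges joined by two-leg pieces a \emph{run}. In a photon run the pieces contain no probe, hence no mark, and they are sums $\widetilde\Pi$. No line derivative acts on such a run, and by (d) it is $\lesssim\Lambda^{-2}$.

In a fermion run, (b) and (c) give $\partial^w\Sigma\lesssim\Lambda^{-w}(\Lambda+\rho+\rho')$, where $\rho=\rho(p)$ and $\rho'=\rho(p')$. Each unmarked piece is compensated by an adjacent edge. There is at most one marked piece, and
\begin{equation}
\frac{\Lambda+\rho+\rho'}{(\Lambda+\rho)(\Lambda+\rho')}\le\frac2\Lambda .
\end{equation}
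So the run is $\lesssim\Lambda^{-1}$, and each line derivative costs $\Lambda^{-1}$. Thus every run is $\lesssim\Lambda^{-\sigma}$, with $\sigma=2$ for photons and $\sigma=1$ for fermions.

The remaining pieces carry the legs of the graph. They have dimensions $d_a\ge4$, so (b) applies to them. Their number equals the number of runs. The two ends of a run contribute $4-\sigma$ to the dimensions, so $\sum_ad_a=d+\sum_{\rm runs}(4-\sigma)$. The ring is therefore bounded by
\begin{equation}
\Lambda^4\,\Lambda^{-1-w}\prod_a\Lambda^{4-d_a}\prod_{\rm runs}\Lambda^{-\sigma}=\Lambda^{3-d-w}. \label{ring}
\end{equation}
This proves (a). The counterterms of order $n$ have not been used.

\medskip\noindent\emph{Step 2: the counterterms.}
In the gapped case take them to be zero. Otherwise, consider the unmarked self-energy $\Sigma_t(p)$ of order $n$ without its order-$n$ counterterm. By (a) it has a bounded limit as $\Lambda\to0$.

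On the axis 4, the cubic rotations restrict this limit to the span of $1$, $\gamma_4$, $\tau$ and $\gamma_4\tau$. Reflection of the axis makes the coefficients of $1,\tau$ even in $p_4$ and those of $\gamma_4,\gamma_4\tau$ odd. Charge conjugation makes the coefficient of $\gamma_4\tau$ even, so it vanishes. The values at the nodes are therefore
\begin{equation}
{\cal A}\pm i{\cal B}\gamma_4+{\cal C}\tau , \label{axis}
\end{equation}
and time reflection makes ${\cal A},{\cal B},{\cal C}$ real. The matrices $D(\pm Pe_4)$ have the same form, with ${\cal B}\ne0$. Hence there is a unique choice of $\zeta(t),\delta m(t),\delta b(t)$ in order $n$ such that
\begin{equation}
\lim_{\Lambda\to0}\Sigma_t(\pm Pe_4)=0\qquad\mbox{for all }t. \label{node}
\end{equation}
These counterterms are polynomials in $t$, bounded uniformly in $k$, and they vanish at $t=0$.

\medskip\noindent\emph{Step 3: the bounds (b) and (c).}
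At $\Lambda=4$ a family reduces to a vertex or to zero. Integrating (a) down from there gives (b). It also shows that the two-fermion families and $\widetilde\Pi$ are bounded. This proves (c) unless $p$ is within $P/4$ of a node, in which case that node is also the one nearest to $p'$.

At $Q=0$ the marked family is $\partial_t\Sigma_t$. By (\ref{node}), both the marked and the unmarked family vanish at the node as $\Lambda\to0$. Integrating (a) up from zero shows that they are $\lesssim\Lambda$ there. Moving $p$ and $p'$ away from the node involves only line derivatives, which are $\lesssim1$ by (b). This proves (c).

\medskip\noindent\emph{Step 4: the Ward identity.}
Consider a family whose only legs are two probes. Let one probe have index $\mu$ and zero momentum, and let its line carry a mark or the other probe. Remove the zero-momentum probe, and differentiate the integrand of the remaining graph with respect to the momentum circulating in that line. The integral of this derivative over the Brillouin zone vanishes.

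A constant $A'$ is a shift of the fermion momentum. So on a vertex the derivative attaches the probe, up to a factor $e$. On an edge it gives
\begin{equation}
\partial_\mu S^\Lambda=-S^\Lambda\,\partial_\mu D\,S^\Lambda+U_\mu,\qquad
U_\mu=(\partial_\mu\chi)S-\chi(1-\chi)\,S\,\partial_\mu D\,S .
\end{equation}
The first term attaches the probe to the edge. Hence the original family equals, up to a factor $-e$, the sum of the graphs without this probe in which one edge of the line is replaced by $U_\mu$.

Like $\partial_\Lambda S^\Lambda$, the function $U_\mu$ is $O(\Lambda^{-2})$ and is supported in $\Lambda\le\rho\le2\Lambda$. The line is cut open in the ring decomposition, so all pieces are allowed families of lower order. The estimate (\ref{ring}) applies with $d=1$ and $w=0$. Thus \emph{the family is $\lesssim\Lambda^2$ when one probe has zero momentum}.

\medskip\noindent\emph{Step 5: the bound (d) for $n\ge2$.}
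By Step 3 we may assume $|q|\le q_0$. Regard both legs of $\widetilde\Pi$ as probes.

If they lie on the same line, give that line a parameter $t$. At $t=0$ the line decouples, and nothing of order $n\ge2$ survives. If they lie on different lines, give these parameters $t_1,t_2$. The sum then vanishes when either parameter is zero. Therefore
\begin{equation}
\widetilde\Pi^{(n)}=\int_0^1dt\,F^{\rm I}+\int_0^1\!\!\int_0^1dt_1dt_2\,F^{\rm II},
\end{equation}
where $F^{\rm I}$ has one marked line, $F^{\rm II}$ has two, and all marks have $Q=0$.

Now give the probes the momenta $u_1q$ and $-u_2q$, with $0\le u_1,u_2\le1$. In $F^{\rm I}$ let the mark carry $(u_2-u_1)q$. In $F^{\rm II}$ let the marks carry $(1-u_1)q$ and $-(1-u_2)q$. The total momentum entering each line is then independent of $u_1$ and $u_2$. So $\partial/\partial u_1$ and $\partial/\partial u_2$ are line derivatives multiplied by $q$. For either family,
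\begin{equation}
F(1,1)=F(1,0)+F(0,1)-F(0,0)+\int_0^1\!\!\int_0^1du_1du_2\,\frac{\partial^2F}{\partial u_1\partial u_2}.
\end{equation}
The first three terms are $\lesssim\Lambda^2$ by Step 4. The last is $\lesssim q^2$ by (b) with $d=w=2$. This proves (d).

\medskip\noindent\emph{Step 6: the bound (d) for $n=1$.}
Here $\widetilde\Pi^{(1)}=\Pi^{(1)}+2(k_0-k)K$, with
\begin{equation}
\Pi^{(1)}_{\mu\nu}(q)=e^2\!\int\!\frac{d^4p}{(2\pi)^4}\,\tr\left[V_\mu S^\Lambda(p+\tfrac q2)V_\nu S^\Lambda(p-\tfrac q2)-V_{\mu\nu}S^\Lambda(p)\right],
\end{equation}
where $V_\mu$ and $V_{\mu\nu}$ are the one- and two-photon vertices. Derivatives in $q$ are line derivatives. The value at $q=0$ is $\lesssim\Lambda^2$ by Step 4, and the second derivatives are $\lesssim1$ by (b). By (a), the first derivative at $q=0$ differs by $\lesssim\Lambda$ from its limit as $\Lambda\to0$. It remains to compute this limit.

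Terms in which $\chi$ is differentiated are $O(\Lambda)$. The other integrands are $O(\rho^{-3})$ and are integrable. Terms in which $\partial/\partial q$ acts on a vertex combine into total derivatives in $p$, because $V_{\mu\nu}=\partial_\nu V_\mu$ when the photon $\nu$ has zero momentum. With $J_\mu=\partial_\mu D\,S$, what remains of the linear term is
\begin{equation}
-\frac{e^2}2q_\lambda\int\frac{d^4p}{(2\pi)^4}\,\tr\,J_\mu[J_\lambda,J_\nu].
\end{equation}
This is totally antisymmetric in $\mu,\lambda,\nu$, and by cubic symmetry only the transverse components survive. By (\ref{wind}) it equals $-(e^2/4\pi^2)\,\epsilon_{ijl}q_j\int N\,dp_4$. Because of (\ref{k0}), it cancels the linear term of $2(k_0-k)K$. Taylor's formula now gives (d), and the induction is complete. \hfill$\Box$

\section{The Two-Loop Term and the Three-Loop Logarithm}

By (\ref{all}), it is enough to find the nodes. On the axis the inverse propagator has the form (\ref{axis}), which is singular when ${\cal A}^2+{\cal B}^2={\cal C}^2$. In the continuum its tree-level coefficients are $m$, $p_4$ and $b$. The one-loop self-energy
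\begin{equation}
\Sigma(p)=e^2\int\frac{d^4q}{(2\pi)^4}\,\gamma_\mu S(p-q)\gamma_\nu\,G_{\mu\nu}(q), \label{se}
\end{equation}
evaluated at $p=P_0e_4$, therefore shifts the node by
\begin{equation}
\delta(P^2)=2\,(b\,\delta{\cal C}-m\,\delta{\cal A}-P_0\,\delta{\cal B}). \label{shift}
\end{equation}
Put $R=\ell^2+m^2-b^2$ and $\Delta=R^2+4b^2\ell_\perp^2$. The continuum form of (\ref{prod}) gives
\begin{align}
\Delta\,S(\ell)={}&R(m-i\gamma_4\ell_4)-b\tau(R-2\ell_\perp^2)\nonumber\\
&+\left[-i(R+2b^2)+2imb\tau+2b\ell_4\gamma_4\tau\right]\gamma_\perp\cdot\ell_\perp . \label{S}
\end{align}

\subsection{The two-loop term}

Since $k=O(\alpha)$, we first set $k=0$ in (\ref{se}). The graph is linearly divergent. Its Wilson regularization and its regularization by a Pauli-Villars photon of mass $M$ therefore differ, for large cutoffs, by a polynomial of degree one in $p$, $m$ and $b$ \cite{reisz}. By hypercubic covariance this polynomial only renormalizes the field, $m$ and $b$. It drops out under the normalization conditions of section 2, so we may use the Pauli-Villars photon.

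Only the first line of (\ref{S}) survives the transverse integration. Using $\gamma_\mu\gamma_4\gamma_\mu=-2\gamma_4$ and $\gamma_\mu\tau\gamma_\mu=2\tau$, and writing $z=\ell_4$, we get
\begin{equation}
\delta(P^2)=-2e^2\int\frac{d^4\ell}{(2\pi)^4}\,
\frac{(4m^2+2P_0z)R+2b^2(R-2\ell_\perp^2)}{\Delta}\left[\frac1{q^2}-\frac1{q^2+M^2}\right],
\end{equation}
with $q^2=\ell_\perp^2+(z-P_0)^2$.

Let $E=\sqrt{z^2+m^2}$ and $\mu_\pm=E\pm b$. Then $\Delta=(\ell_\perp^2+\mu_+^2)(\ell_\perp^2+\mu_-^2)$, and
\begin{equation}
\frac R\Delta=\sum_\pm\frac{\mu_\pm/2E}{\ell_\perp^2+\mu_\pm^2},\qquad
\frac{R-2\ell_\perp^2}\Delta=\sum_\pm\frac{\mp\mu_\pm/2b}{\ell_\perp^2+\mu_\pm^2}.
\end{equation}
The three-dimensional integral of two propagators with masses $m_1,m_2$ is $1/4\pi(m_1+m_2)$. Hence $\delta(P^2)=-(\alpha/\pi)(I_0-I_M)$, where
\begin{equation}
I_M=\int_{-Z}^{Z}dz\sum_\pm\left[\frac{2m^2+P_0z}E\mp b\right]\frac{\mu_\pm}{|\mu_\pm|+\sqrt{(z-P_0)^2+M^2}}
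\end{equation}
and $Z\to\infty$ in the difference.

In $I_0$ substitute $z=m\sinh\theta$, and put $x=\theta-\beta$, $y=\theta+\beta$. The half-angle formulas give
\begin{equation}
I_0=\frac{m^2}2\int d\theta\left[(2-\cosh x)(1+e^{-|x|})+{\rm sgn}(xy)\,(2+\cosh y)(1-e^{-|y|})\right].
\end{equation}
If ${\rm sgn}(xy)$ is replaced by 1, this equals $m^2[3\ln(2Z/m)-\frac12]$ for large $Z$. The sign is negative for $0<y<2\beta$, so we must subtract $m^2H$, where
\begin{equation}
H=\int_0^{2\beta}\!dy\,(2+\cosh y)(1-e^{-y})=3\beta+\sinh2\beta-\frac94+2e^{-2\beta}+\frac14e^{-4\beta}.
\end{equation}

In $I_M$ expand to second order in $m$, $b$ and $P_0$. The remainder is $O(M^{-1}\ln M)$, and the first-order term is odd in $z$. With $Y=\sqrt{z^2+M^2}$,
\begin{align}
I_M&=\int_{-Z}^Zdz\left[\frac{4m^2}{|z|+Y}+\frac{2P_0^2z^2}{Y(|z|+Y)^2}-\frac{2b^2Y}{(|z|+Y)^2}\right]\nonumber\\
&=m^2\left[3\ln\frac{2Z}M+\frac{11}4\right]-2b^2 .
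\end{align}
Using $2b^2=m^2(1+\cosh2\beta)$, we arrive at
\begin{equation}
\delta(P^2)=-\frac\alpha\pi m^2\left[3\ln\frac Mm-3\beta-e^{-2\beta}-\frac14e^{-4\beta}\right].
\end{equation}

This vanishes as $m\to0$, so $b$ is already correctly normalized. With the same regulator, the square of the pole mass at $b=0$ is $m^2+(\alpha/\pi)m^2[3\ln(M/m)+\frac34]$ \cite{fey}. In terms of the pole mass the cutoff cancels, and
\begin{equation}
P^2=b^2-m^2+\frac\alpha\pi m^2h(\beta)+\cdots . \label{P2}
\end{equation}
This gives the second term of (\ref{expl}). The function $m^2h$ is not a linear combination of $b^2$ and $m^2$, so no rescaling of $b$ and $m$ can remove it.

\subsection{The three-loop logarithm}

Next consider the dependence of (\ref{se}) on small $k$, at fixed ultraviolet cutoff. By (\ref{G}), the region $|q|<|k|$ contributes $O(k)$. For $|q|>|k|$ we have
\begin{equation}
G_{il}=\frac{\delta_{il}}{q^2}-\frac{2k\,\epsilon_{ijl}q_j}{q^4}+O\!\left(\frac{k^2}{q^4}\right),
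\end{equation}
and the last term also contributes $O(k)$. The middle term selects the second line of (\ref{S}). With $\epsilon_{ijl}\gamma_i\gamma_j\gamma_l=6i\tau$ it gives
\begin{equation}
\delta\Sigma=4ke^2\int_{|q|>|k|}\frac{d^4q}{(2\pi)^4}\,\frac{q_\perp^2}{q^4\Delta}\left[(R+2b^2)\tau-2mb-2ib\ell_4\gamma_4\right].
\end{equation}

As $q\to0$ we have $R\to0$, $\ell_4\to P_0$ and $\Delta\simeq4b^2(q_\perp^2+v^2q_4^2)$. The integral is thus logarithmic. The required average over the three-sphere is
\begin{equation}
\left\langle\frac{q_\perp^2}{q_\perp^2+v^2q_4^2}\right\rangle
=\frac2\pi\int_{-\infty}^\infty\frac{du}{(1+u^2)^2(1+v^2u^2)}=\frac{1+2v}{(1+v)^2}.
\end{equation}
Inserting this into (\ref{shift}) and using $b^2+m^2+P_0^2=2b^2$, we find
\begin{equation}
\delta(P^2)=\frac{4\alpha}\pi\,kb\,\frac{1+2v}{(1+v)^2}\ln\frac b{|k|}+O(\alpha k). \label{log}
\end{equation}

For $k_0=0$, Eq.\,(\ref{all}) gives $k=-(\alpha/\pi)P$, and (\ref{log}) becomes the third term of (\ref{expl}). The counterterms of Theorem 1 are bounded uniformly in $k$, so the higher orders produce no further term $\alpha^2\ln\alpha$ in $P$. The remainder in (\ref{expl}) is meant at fixed cutoff, since it contains the ultraviolet logarithm that renormalizes $b$.

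As a check, at $m=0$ the logarithm multiplies $k$ by $1-\frac34(\alpha/\pi)^2\ln(b^2/k^2)$. This agrees in sign and size with the rescattering factor of \cite{aj}, with $k$ acting as the infrared cutoff. Eq.\,(\ref{log}) also shows why $k$ had to be kept in the photon propagator: a strict expansion in $\alpha$ is infrared divergent at three loops.

\section{Summary and Discussion}

For the local gauge covariant regularizations considered here, the induced CS coefficient is fixed to all orders by the spectrum of the fermion. It is $-e^2/8\pi^2$ times the separation of the exact Weyl nodes. The relation contains no cutoff, and $k/e^2$ does not depend on the normalization of the photon field. The non-renormalization theorem of \cite{bfps} thus extends to the gapless phase when it is written in terms of $P$. In terms of $b$ and $m$ it fails there, at two loops if $m\neq0$ and at three loops even if $m=0$.

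Other prescriptions can add a term $Cb_\mu$, as reviewed in \cite{chen}. In the present setting this amounts to a different choice of $k_0$. The theorem does not fix $k_0$, which remains a parameter of the Lagrangian.

Suppose now that $k_0=0$, and compare with astrophysical observation. A gapped fermion induces nothing in any order, so the limit on $k_\mu$ does not restrict its $b_\mu$. The same holds for a purely timelike $b_\mu$ of any size when $m>0$. That case is obtained from (\ref{wil}) by $b\to ib$, with axis 4 as time. The operator stays invertible and has $N=0$, and the gapped version of the proof, which does not use time reflection, applies with $k=0$.

What a vanishing $k_\mu$ does exclude, for a single charged fermion, is the gapless phase. Letting $P\to0$ in (\ref{P2}), where $h(0)=2$, places the onset of that phase at
\begin{equation}
b=m\left(1-\frac\alpha\pi\right)
\end{equation}
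to first order in $\alpha$.

Finally, we note what has not been shown. Theorem 1 holds order by order at fixed lattice spacing, and convergence of the series is not claimed. The continuum limit has been taken only for the terms displayed in (\ref{expl}). The bounds are not uniform as the two nodes merge, so the threshold itself is not covered beyond first order. Backgrounds that produce a Fermi surface are also outside the theorem.

\end{document}
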